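\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsopn,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Finsler Lie groups of negative Ricci curvature]{Lie groups with left invariant Finsler metrics of negative Ricci curvature}
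\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all connected Lie groups which carry a left invariant Finsler metric of negative Ricci curvature. Such a metric exists if and only if the adjoint representation has no nonzero bounded orbit, and it can then be taken reversible. Thus Bochner's obstruction is the only one. The list contains every semisimple group without compact factors and every completely solvable group whose Lie algebra has trivial center. In particular it contains $\mathrm{SL}(2,\mathbb{R})$ and $\mathrm{Sol}$, on which no left invariant Riemannian metric has negative Ricci curvature.
\end{abstract}

\maketitle

\section{Introduction}

A basic task of homogeneous geometry is to read off from a Lie algebra which curvature signs its left invariant metrics can have. For negative sectional curvature this was done by E. Heintze \cite{He1974}, and for non-positive sectional curvature by R. Azencott and E.N. Wilson \cite{AW1976}. Negative Ricci curvature has been much harder. J. Lohkamp \cite{Lo1994} showed that it puts no restriction on a manifold of dimension at least three, but for left invariant Riemannian metrics there are several restrictions:
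\begin{enumerate}
\item By S. Bochner's argument \cite{Bo1946}, no nonzero Killing field has bounded length.
\item J. Milnor \cite{Mi1976} excluded $\mathrm{SL}(2,\R)$, and I. Dotti \cite{Do1982} excluded all unimodular solvable groups.
\item More generally, a unimodular group with such a metric is non-compact and semisimple, by a theorem of I. Dotti, M.L. Leite and R. Miatello \cite{DLM1984}.
\end{enumerate}
Many examples are known among simple groups \cite{DLM1984}, solvable groups \cite{NN2015} and groups of mixed type \cite{LaW2019}; see also \cite{Li2026}. The survey \cite{LW2019} is devoted to the general existence problem, and records it as undecided even for $\mathrm{SL}(2,\mathbb{C})$.

In Finsler geometry, M. Xu \cite{Xu2023}, continuing his work with S. Deng \cite{XD2017}, proved that Heintze's criterion also characterizes negative flag curvature. For the Ricci curvature, L. Huang \cite{Hu2015-2} extended Milnor's theorem that both signs occur on a non-Abelian nilpotent group. This leaves the following problem.

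\begin{question}\label{question}
Which Lie groups admit a left invariant Finsler metric of negative Ricci curvature?
\end{question}

We give a complete answer. All Finsler metrics below are smooth and strongly convex.

\begin{theorem}\label{main-1}
For a connected Lie group $G$ with Lie algebra $\fg\neq0$, the following are equivalent:
\begin{enumerate}
\item $G$ admits a left invariant Finsler metric of negative Ricci curvature;
\item $G$ admits a reversible left invariant Finsler metric of negative Ricci curvature;
\item the orbit $\Ad(G)y$ is unbounded for every $y\in\fg\setminus\{0\}$;
\item no nonzero ideal of $\fg$ has an inner product for which all $\ad(u)$, $u\in\fg$, are skew-symmetric.
\end{enumerate}
\end{theorem}

The existence part comes from a stronger statement. We call $\fg$ \emph{real hyperbolic} if $\fg=\R\ltimes\R^{n-1}$, $n\geq2$, with $\R$ acting by nonzero scalars. Such a group has a left invariant Riemannian metric of constant negative curvature \cite{Mi1976}.

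\begin{theorem}\label{main-2}
Suppose that $\fg\neq0$ satisfies {\rm(4)} in Theorem \ref{main-1} and is not real hyperbolic. Then $G$ has a left invariant Riemannian metric $F_0$ with the following property. For all $c>0$ and $\varepsilon>0$ there is a reversible left invariant Finsler metric $F$ with
$$|F/F_0-1|<\varepsilon\qquad\text{and}\qquad \Ric<-cF^2 .$$
\end{theorem}

The criterion is easy to check.

\begin{corollary}\label{cor}
A left invariant Finsler metric of negative Ricci curvature exists
\begin{enumerate}
\item on a semisimple group if and only if $\fg$ has no compact simple ideal;
\item on a completely solvable group if and only if $\fg$ has trivial center;
\item on a product $G_1\times G_2$ if and only if it exists on both factors;
\item in dimension three if and only if $\fg=\mathfrak{sl}(2,\R)$, or $\fg=\R\ltimes_A\R^2$ where $A$ has no eigenvalue on the imaginary axis.
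\end{enumerate}
\end{corollary}

So the obstructions of Milnor, Dotti and Dotti--Leite--Miatello all disappear in Finsler geometry, even for reversible metrics. This is the opposite of what happens for negative flag curvature. Our theorems concern Lie groups only, and we do not treat coset spaces with nontrivial isotropy.

The necessity in Theorem \ref{main-1} is Bochner's argument, and the work lies in the construction. The Ricci curvature is a fourth order expression in the norm, governed by the Euler flow on $\fg^*$. At the zeros of this flow it is algebraic in the fundamental tensor. There we make it very negative by increasing that tensor in directions found by a dimension count. Away from the zeros we use rapid oscillations of large amplitude. An oscillation along the flow creates thin slabs of very negative curvature, and an oscillation across the flow spreads the negativity over the orbit segments between the slabs. The second step reduces to a linear differential inequality in one variable with a nonlinear averaging constraint, which we solve by duality.

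Several of the tools are borrowed. The oscillations and the passage from convex combinations to loops come from convex integration \cite{Gr1986}. The logarithmic cut-off is the one used for local flexibility \cite{Gr1986,BH2022}, and the cross-sections are a uniform version of those in \cite{BW1972}. Lemma \ref{lem-across} is analogous to the transversal Jacobi equation in \cite{Wi2007}. Lohkamp's theorem suggested the form of the result, but its proof is not used.

Section 2 collects the curvature formulae. Sections 3 and 4 prove Theorem \ref{main-2}, and Section 5 deduces Theorem \ref{main-1} and Corollary \ref{cor}.

\section{Preliminaries on left invariant Finsler metrics}

\subsection{Minkowski norm and Legendre transform}
Let $n=\dim\fg$. A left invariant Finsler metric on $G$ is the same as a Minkowski norm $F$ on $\fg$. This means that $E=\frac12F^2$ is positively $2$-homogeneous, positive and smooth away from $0$, and that its Hessian $g=g_y$ is positive definite at each $y\neq0$. It is \emph{reversible} if $E$ is even.

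The Legendre transform sends $y$ to $p=dE(y)=g_y(y,\cdot)\in\fg^*$, and we put $H(p)=E(y)$. Then $y=dH(p)$, and the Hessian of $H$ at $p$ is $Q=g^{-1}$. Conversely, each positive $2$-homogeneous function $H$ on $\fg^*\setminus\{0\}$ with positive definite Hessian comes from a Minkowski norm, so we also call $H$ the metric. The letters $y$ and $p$ always denote corresponding points. Elements of $\fg\otimes\fg$ are viewed as maps $\fg^*\to\fg$. Lengths of vectors and Hilbert--Schmidt norms of endomorphisms refer to $g$, and $B^*$ denotes the map dual to $B$.

\subsection{Euler field and a Ricci curvature formula}
Along a geodesic, the Jacobi fields are the solutions of $\nabla\nabla V+R(V)=0$, where $\nabla$ is the covariant derivative along the geodesic and $R$ is the Riemann curvature operator. The Ricci curvature is $\Ric=\tr R$; see \cite{Sh2001}.

Let $x(t)$ be a geodesic with left translated velocity $y(t)$. By Noether's theorem $\mu=p\circ\Ad(x)^{-1}$ is constant. Hence $p(t)$ is an integral curve of the \emph{Euler field}
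$$X(p)=p([y,\cdot]).$$
We write $Xh$ for the derivative of $h$ along $X$, and define three endomorphisms of $\fg$ by
$$B=\ad(y),\qquad g(Wu,v)=p([u,v]),\qquad D=\tfrac12\,(XQ+BQ+QB^*)\,Q^{-1}.$$
With respect to $g$, the map $W$ is skew-symmetric and $D$ is symmetric. The next lemma is a Hamiltonian form of known formulae \cite{Hu2015-1,Hu2015-2,Xu2022}.

\begin{lemma}\label{lem-ric}
$\Ric(y)=X(\tr D)-|D|^2+\frac14|W|^2$.
\end{lemma}

\begin{proof}
Vary $x(t)$ through geodesics. Let $V(t)\in\fg$ be the right translated variation field, and let $\delta\mu$ be the variation of $\mu$, which is constant in $t$. Then $V'=\Ad(x)\delta y$, $\delta y=Q\,\delta p$ and $\delta p=(\delta\mu+\Omega V)\circ\Ad(x)$, where $\Omega V=\mu([V,\cdot])$. With $P=\Ad(x)Q\Ad(x)^*$ this gives $V'=P(\delta\mu+\Omega V)$, and so
$$V''=(P'P^{-1}+P\Omega)V'=\Ad(x)(2D+W)\Ad(x)^{-1}V'.$$
Write $\nabla=\frac{d}{dt}+\Gamma$ in the right invariant frame. Comparison with the Jacobi equation shows that $\Gamma=-\Ad(x)(D+\frac12W)\Ad(x)^{-1}$ and $R=-\Gamma'-\Gamma^2$. Now take the trace.
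\end{proof}

\subsection{Geodesic vectors and Bochner's obstruction}
For $y\neq0$ and $u,v\in\fg$, define
\begin{gather*}
\Phi(y)(u)=p([u,y]),\qquad \xi_u=d\big(\Phi(\cdot)(u)\big)_y=g([u,y],\cdot)+p([u,\cdot]),\\
M_y(u,v)=\xi_u([v,y]).
\end{gather*}
The numbers $\Phi(y)(u)$ and $M_y(u,u)$ are the first two derivatives of $E(e^{t\ad(u)}y)$ at $t=0$. We call $y$ a \emph{geodesic vector} if $\Phi(y)=0$, or equivalently $X(p)=0$. At a geodesic vector, $M_y$ is symmetric by the Jacobi identity, $y$ lies in its kernel, and $\xi_u(y)=0$ for all $u$. Moreover $D$ is the symmetric part of $B$, and
\begin{equation}\label{eq-geod}
\Ric(y)=-|D|^2+\tfrac14|W|^2 .
\end{equation}

\begin{lemma}\label{lem-bochner}
If the restriction of $F$ to $\Ad(G)y$ has a maximum at $y\neq0$, then $\Ric(y)\geq0$.
\end{lemma}

\begin{proof}
We have $\Phi(y)=0$ and $M_y\leq0$. For a $g$-orthonormal basis $e_i$,
$$\sum_iM_y(e_i,e_i)=|B|^2-\sum_ig(We_i,Be_i)=|D|^2+|B-D-\tfrac12W|^2-\tfrac14|W|^2 .$$
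By \eqref{eq-geod}, $\Ric(y)\geq|B-D-\frac12W|^2$.
\end{proof}

\subsection{Strong points}
Suppose that $F$ is reversible. We identify $\{2H=1\}/\pm$ by radial projection with the projective space $\bP$ of $\fg^*$, on which we fix a round metric. The Ricci curvature of unit vectors is a function $\rho$ on $\bP$. The Euler field descends to a vector field on $\bP$ which is defined up to sign, and we denote its zero set by $Z$. Orbits thus have a time parameter defined up to translation and reversal, and nothing below depends on the choice of sign.

Convergence of metrics in $C^1$ means $C^1$ convergence of $H$ on a fixed sphere. It implies uniform convergence of $F$ and of $X$.

Fix the constant $c>0$ of Theorem \ref{main-2}. On $\bP$ put
$$\beta=\max\{|g(De,e)| : |e|=1,\ p([y,e])=0\}.$$
For $\kappa>0$, we call a point of $\bP$ \emph{$\kappa$-strong} if
\begin{equation}\label{eq-strong}
-\rho>c+1+\Big(1+\frac1{2n}\Big)\beta^2+\kappa^2
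\end{equation}
at that point.

\section{Proof of Theorem \ref{main-2} near the geodesic vectors}

In this section $\fg$ satisfies the assumptions of Theorem \ref{main-2}. Then its center is trivial. Also $n\geq3$, since the only non-Abelian Lie algebra of dimension two is real hyperbolic.

\subsection{Choice of the Riemannian metric}

\begin{lemma}\label{lem-g0}
There is an inner product $g^0$ on $\fg$ such that, for every $y\neq0$, its form $M^0_y$ satisfies $M^0_y(u,u)>0$ for some $u$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_n$ be a basis and $A_i=\ad(u_i)$. For a symmetric bilinear form $h$ put
$$\Delta h(y,y)=\sum_i\frac{d^2}{dt^2}\Big|_{t=0}h(e^{tA_i}y,e^{tA_i}y).$$
It suffices to find $h>0$ with $\Delta h>0$. If there is none, we can separate the convex cone $\{\Delta h:h>0\}$ from the open cone of positive definite forms. This gives a symmetric tensor $T\in\fg\otimes\fg$ with $T\geq0$, $T\neq0$ and
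$$\sum_i\big(A_i^2T+2A_iTA_i^*+T(A_i^*)^2\big)\leq0 .$$
Evaluating on $\zeta\in\ker T$, we get $A_i^*\zeta\in\ker T$ for all $i$. So the image of $T$ is a nonzero ideal. Take a basis of this ideal in which $T$ is the identity matrix. The trace of the inequality then reads $\sum_i\tr(A_i+A_i^{\mathsf T})^2\leq0$. Hence each $A_i$ is skew-symmetric on the ideal, contrary to (4).
\end{proof}

Let $\bS\subset\fg$ be the unit sphere of $g^0$, and let $Z^0\subset\bS$ be the set of its geodesic vectors. Let $\lambda_1\geq\dots\geq\lambda_n$ be the eigenvalues of the symmetric part of $M^0_y$ relative to $g^0$, so that $\lambda_1>0$. For $1\leq j\leq n-2$ put
$$O_j=\{y\in\bS:\lambda_j>\max(\lambda_{j+1},0)\}.$$
For $y\in O_j$, let $U_j(y)$ be the sum of the eigenspaces of $\lambda_1,\dots,\lambda_j$.

If $y\in Z^0$ lies in no $O_j$, then $\lambda_1=\dots=\lambda_{n-1}>0=\lambda_n$. In that case $d\Phi_y$ has rank at least $n-1$ and kills $y$, so $y$ is isolated in $Z^0$. There are therefore finitely many such points. Around each of them take a small ball whose closure meets $Z^0$ only at the center. Remove the closed ball from every $O_j$, and add the open ball to $O_1$. On it, let $U_1$ be a constant line on which $M^0_y$ is positive. We make the same choices at $y$ and $-y$.

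Now the $O_j$ are open semi-algebraic sets covering $Z^0$. The subspace $U_j(y)$ has dimension $j$ and depends smoothly and semi-algebraically on $y\in O_j$. The form $M^0_y$ is positive definite on it, and $U_i(y)\subset U_j(y)$ whenever $i<j$ and both are defined. Choose smooth even functions $\chi_j\geq0$ with compact support in $O_j$ such that $\sum\chi_j>0$ on $Z^0$.

For every inner product $g$ close to $g^0$, the geodesic vectors in $\bS$ lie in $\{\sum\chi_j>0\}$, and $M_y$ is positive definite on $U_j(y)$ for $y\in\supp\chi_j$. Put
$$V_j(y)=\{\xi_u:u\in U_j(y)\}\subset\fg^*,$$
where $\xi_u$ is computed from $g$.

\begin{lemma}\label{lem-generic}
There are inner products $g$ arbitrarily close to $g^0$ such that, for every $j$ and every geodesic vector $y\in\supp\chi_j$, the subspace $V_j(y)$ is not $B^*$-invariant.
\end{lemma}

\begin{proof}
Fix $j$. Call a pair $(y,g)$ \emph{bad} if $y\in O_j$ is a geodesic vector of $g$, the form $M_y$ is positive definite on $U=U_j(y)$, and $V=V_j(y)$ is $B^*$-invariant. The bad pairs form a semi-algebraic set. We show that it has codimension at least $n$. Since $\dim\bS=n-1$, its projection to the space of inner products is then nowhere dense, which proves the lemma. We use the standard facts on the dimension of semi-algebraic sets and their fibers \cite{BCR1998}.

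Fix $y$ and put $k=\dim\ker B\geq1$. The vector $y$ is geodesic if and only if $p=g(y,\cdot)$ vanishes on $\im B$. These are $n-k$ independent conditions. Fix such a $p$. Then $g$ is determined by its restriction to $\ker p$, which is an arbitrary inner product. The space $V$ lies in the annihilator $y^\perp\cong(\ker p)^*$ of $y$.

For $0\neq u\in U$ we have $\xi_u(Bu)=-M_y(u,u)<0$. So $V$ and $BU$ have dimension $j$ and are dually paired, and $B^*$ is injective on $V$. Choose a complement $C$ of $BU$ in $\ker p$, and vary the block $g(BU,C)$ while keeping the other blocks fixed. This keeps $\xi_u|_{BU}$ fixed and varies $\xi_u|_C$ freely. Hence it parametrizes an open subset of the Grassmannian $\Gr_j(y^\perp)$ by $V$.

If $V$ is invariant, then $V=B^*V\subset\im B^*$. The subvariety $\Gr_j(\im B^*)$ has codimension $j(k-1)$ in $\Gr_j(y^\perp)$. The invariant subspaces form a proper algebraic subset of it, unless $j=n-k$ or $B^*$ is scalar on $\im B^*$. Therefore the set of $g$ for which $(y,g)$ is bad has codimension at least
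$$n-k+j(k-1)\geq n-1,$$
and at least one more outside these two cases. If $j=n-k\geq2$, then $k\geq2$ because $j\leq n-2$, and the left side is already at least $n$. If $j=n-k=1$, then $B^*$ is scalar on its image. So the codimension is at least $n$ unless $B\neq0$ and $B^2=\lambda B$ for some $\lambda$. Here $\lambda\neq0$, since $B^*$ is injective on $V$.

It remains to show that the set of these exceptional $y$ has no interior point. Suppose that $y$ is one. Then $\fg=\ker B\oplus\im B$ is the decomposition into the eigenspaces of $0$ and $\lambda$. So $\ker B$ is a subalgebra and $\im B$ is an Abelian ideal. For $y'\in\ker B$ near $y$, the map $\ad(y')$ is diagonalizable with a single nonzero eigenvalue. By continuity of eigenvalues, it is scalar on $\im B$ and zero on $\ker B$. Thus $\ker B$ is Abelian and acts on $\im B$ by scalars. As the center is trivial, $\dim\ker B=1$. So $\fg$ is real hyperbolic, which was excluded.
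\end{proof}

We fix such an inner product $g$, and let $F_0$ be its norm. For the rest of this section, $E$, $\Phi$, $\xi_u$ and $M_y$ refer to $g$.

\subsection{Increasing the fundamental tensor}
For $y\in\bS$ put
$$s_y=\sum_j\chi_j(y)\sum_{e}e\otimes e,\qquad
\sigma_y(v,v)=s_y(d\Phi_yv,d\Phi_yv)=\sum_j\chi_j(y)\sum_e\xi_e(v)^2,$$
where $e$ runs through a $g^0$-orthonormal basis of $U_j(y)$. Extend $s$ to be homogeneous of degree $-2$, so that $\sigma$ has degree $0$.

\begin{lemma}\label{lem-corner}
For each $t>0$ there are reversible Minkowski norms $F_t$, arbitrarily close to $F_0$ in the uniform sense, with the following properties:
\begin{enumerate}
\item the fundamental tensor of $F_t$ is everywhere at least $\frac12g$;
\item $F_t$ and $F_0$ have the same geodesic vectors;
\item at a geodesic vector $y$, the two norms have the same $1$-jet, and the fundamental tensor of $F_t$ is $g+t\sigma_y$.
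\end{enumerate}
\end{lemma}

\begin{proof}
Take a smooth function $\vartheta_0:\R\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For small $\epsilon>0$, put $\vartheta=\vartheta_0(\epsilon\log|\Phi|)$ on $\bS$, and extend it to be homogeneous of degree $0$. It is smooth, and equal to $1$ near the geodesic vectors. Define
$$E_t=E+\frac t2\,\vartheta\,s(\Phi,\Phi).$$
This function is even and $2$-homogeneous, and satisfies (3).

On $\bS\cap\supp\vartheta$ we have $|\Phi|\leq e^{-1/\epsilon}\leq\epsilon$. The first and second derivatives of $\vartheta$ are $O(\epsilon/|\Phi|)$ and $O(\epsilon/|\Phi|^2)$. Hence, for fixed $t$,
$$dE_t=dE+t\vartheta\,s(\Phi,d\Phi\,\cdot)+O(\epsilon|\Phi|),\qquad
\operatorname{Hess}E_t=g+t\vartheta\sigma+O(\epsilon).$$
This gives (1) and the uniform approximation.

Evaluate the first formula on $[v,y]$, and view $M_y$ as the map $u\mapsto M_y(u,\cdot)$. The map $\Phi_t$ belonging to $E_t$ is then
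$$\Phi_t=(I+t\vartheta M_ys_y)\Phi+O(\epsilon|\Phi|).$$
At a geodesic vector, the image of $s_y$ is one of the spaces $U_j(y)$, on which $M_y$ is positive. So all eigenvalues of $M_ys_y$ are real and non-negative. Consequently $I+t\vartheta M_ys_y$ has a uniformly bounded inverse for all $\vartheta\in[0,1]$ and all $y\in\bS$ near the geodesic vectors. For small $\epsilon$ it follows that $\Phi_t$ and $\Phi$ have the same zeros.
\end{proof}

\begin{lemma}\label{lem-blowup}
For the metrics $F_t$, the norm $|D|$ tends to infinity as $t\to\infty$, uniformly on the geodesic vectors in $\bS$.
\end{lemma}

\begin{proof}
Otherwise there are $t_i\to\infty$ and geodesic vectors $y_i\to y$ in $\bS$ along which $|D|$ is bounded. Put $g_i=g+t_i\sigma_{y_i}$ and $B_i=\ad(y_i)$. Since $|B_i|^2=2|D|^2-\tr B_i^2$, the operator norm of $B_i$ with respect to $g_i$ is bounded.

Pass to a subsequence along which each $t_i\chi_l(y_i)$ either is bounded or tends to infinity. The second case occurs for some $l$, because $\sum\chi_l(y)>0$. Let $j$ be the largest such index. Then $y\in\supp\chi_j$.

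Let $v$ be annihilated by $V_j(y)$, and choose $v_i\to v$ annihilated by $V_j(y_i)$. The terms of $t_i\sigma_{y_i}(v_i,v_i)$ with $l\leq j$ vanish, since the spaces $U_l$ are nested. Those with $l>j$ are bounded. So $g_i(v_i,v_i)$ is bounded, and then so is $g_i(B_iv_i,B_iv_i)$. As $t_i\chi_j(y_i)\to\infty$, the limit $Bv$ is annihilated by $V_j(y)$. Hence $V_j(y)$ is $B^*$-invariant, contradicting Lemma \ref{lem-generic}.
\end{proof}

\begin{lemma}\label{lem-start}
There is a constant $\Lambda$ with the following property. For each $\kappa>0$ there are reversible Minkowski norms, arbitrarily close to $F_0$ in the uniform sense, whose Euler field on $\bP$ has $C^1$ norm at most $\Lambda$, and for which a neighborhood of $Z$ consists of $\kappa$-strong points.
\end{lemma}

\begin{proof}
We use $F_t$ with $t$ large, chosen between $\frac12F_0$ and $2F_0$. The Euler field on $\bP$ is the radial projection of $X/\sqrt{2H}$. Its $1$-jet involves only $H$, $dH$ and $Q$, and $Q\leq2g^{-1}$. This gives $\Lambda$, independent of $t$.

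Consider unit geodesic vectors. There $\tr D=\tr B$ is bounded independently of $t$. So is $|W|^2$, which is the squared norm of the $2$-form $p([\cdot,\cdot])$ with respect to $g+t\sigma\geq g$. Let $d$ be an eigenvalue of $D$ of largest modulus. Then
$$|D|^2\geq d^2+\frac{(d-\tr B)^2}{n-1}\geq\Big(1+\frac1n\Big)d^2-C$$
with $C$ independent of $t$. Together with \eqref{eq-geod} this gives
$$-\rho-\Big(1+\frac1{2n}\Big)d^2\geq\frac{|D|^2}{2n+2}-C'.$$
By Lemma \ref{lem-blowup} the right side exceeds $c+1+\kappa^2$ on $Z$ for large $t$. The left side is a continuous function on $\bP$, and $\beta\leq|d|$ everywhere. So \eqref{eq-strong} holds near $Z$.
\end{proof}

\section{Proof of Theorem \ref{main-2} away from the geodesic vectors}

In this section $n\geq3$ and all metrics are reversible. A function on an open subset of $\bP$ is regarded as an even $0$-homogeneous function of $p$, so its differential is a vector in $\fg$. The Euler flow on $\bP$ is denoted by $\Psi_t$. A \emph{disc} is a closed $(n-2)$-dimensional disc in $\bP\setminus Z$ transverse to $X$, with a radial coordinate $r\in[0,1]$.

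\subsection{Two oscillations}
Let $\cU\subset\bP$ be open, and let $\varphi$ be a smooth function on $\cU$ with $X\varphi=0$ and $d\varphi\neq0$. Put
\begin{equation}\label{eq-coeff}
J=d\varphi,\qquad e=J/|J|,\qquad b=-2g(De,e),\qquad \alpha=2\,\big|(De-\tfrac12We)^\perp\big|^2,
\end{equation}
where $\perp$ denotes the component orthogonal to $e$. Since $p([y,J])=X\varphi=0$, we have $|b|\leq2\beta$.

\begin{lemma}\label{lem-across}
Let $f>0$ be a smooth function on $\cU\times\R/\mathbb{Z}$. Suppose that $f=1$ outside $K\times\R/\mathbb{Z}$ for a compact set $K\subset\cU$, and that $\int_0^1f(p,\theta)^{-2}d\theta=1$ for all $p$. Then there are metrics $H_\delta$, equal to $H$ outside $K$ and converging to $H$ in $C^1$ as $\delta\to0$, with
$$\rho_\delta=\rho-\frac{f''+bf'}{f}-\alpha(f^2-1)+O(\delta).$$
Here primes are derivatives along $X$ with $\theta$ fixed, and the right side is evaluated at $\theta=\varphi(p)/\delta$.
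\end{lemma}

\begin{proof}
Put $q=f^{-2}$. Since $q-1$ has mean zero, there is a unique function $A(p,\theta)$, periodic and of mean zero in $\theta$, with $A_{\theta\theta}=(q-1)/|J|^2$. It is even and $2$-homogeneous in $p$, and vanishes outside $K$. Define
$$H_\delta(p)=H(p)+\delta^2A(p,\varphi(p)/\delta).$$
In this proof, $O(\delta^m)$ stands for $\delta^m$ times a smooth function of $(p,\theta,\delta)$, evaluated at $\theta=\varphi/\delta$. We have
$$y_\delta=y+\delta A_\theta J+O(\delta^2),\qquad Q_\delta=\widetilde Q+O(\delta),\qquad \widetilde Q=Q+A_{\theta\theta}\,J\otimes J .$$
As $\widetilde Q=Q+(q-1)e\otimes e$ is positive definite, $H_\delta$ is a metric for small $\delta$. Because $[J,J]=0$, we get
$$X_\delta\varphi=p([y_\delta,J])=O(\delta^2).$$
So $X_\delta$ acts on functions of $(p,\theta)$ as $X+O(\delta)$, where $X$ leaves $\theta$ fixed. Up to $O(\delta)$, we may therefore apply Lemma \ref{lem-ric} with $X$, $B$ and $p$ unchanged and with $Q$ replaced by $\widetilde Q$. We mark the resulting quantities with a tilde.

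Differentiating the identity $p([y,J])=0$ with respect to $p$ gives $J'=-BJ+WJ$. From this and the definition of $D$ we get $(|J|^2)'=-2g(DJ,J)$. Use a $g$-orthonormal basis with $e_1=e$. Then $\widetilde Q=\operatorname{diag}(q,1,\dots,1)$, and
$$\widetilde D\widetilde Q=DQ+\tfrac12A_{\theta\theta}'\,J\otimes J+\tfrac12A_{\theta\theta}\,(WJ\otimes J+J\otimes WJ).$$
Put $d=(De)^\perp$ and $w=We$. The symmetric tensor $\widetilde D\widetilde Q$ has $(1,1)$ entry $qD_{11}+\frac12q'$. The rest of its first row is $d+\frac12(q-1)w$, and its remaining block is that of $D$. Hence
\begin{align*}
\tr\widetilde D&=\tr D-f'/f,\\
|\widetilde D|^2-|D|^2&=(D_{11}-f'/f)^2-D_{11}^2+\frac2q\big|d+\tfrac12(q-1)w\big|^2-2|d|^2,\\
\tfrac14|\widetilde W|^2-\tfrac14|W|^2&=\tfrac12(q-1)|w|^2 .
\end{align*}
Finally,
$$\frac2q\big|d+\tfrac12(q-1)w\big|^2-2|d|^2=2\Big(\frac1q-1\Big)\big|d-\tfrac12w\big|^2+\tfrac12(q-1)|w|^2 .$$
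Substitution in Lemma \ref{lem-ric} gives the formula.
\end{proof}

The second oscillation produces strong points near a disc. It may destroy the negativity of $\rho$ at other points close to the disc.

\begin{lemma}\label{lem-along}
Let $\cD$ be a disc and $L>0$. There are metrics $H_\delta$ converging to $H$ in $C^1$, and equal to $H$ outside $\bigcup_{|t|\leq C\delta}\Psi_t(\cD)$ for a constant $C$, with the following property. For small $\delta$, every point which the Euler flow of $H_\delta$ reaches from $\cD\cap\{r\leq\frac34\}$ in time $|t|\leq L\delta$ is $(2\delta)^{-1}$-strong.
\end{lemma}

\begin{proof}
Let $\psi$ be the flow time from $\cD$, and extend $r$ to be constant along the flow. Put $\nu=d\psi/|d\psi|$. Let $h(s)=\eta\cosh s$ on $[-L-1,L+1]$, where $\eta>0$ is a small constant to be fixed below. Choose an even, compactly supported function $A(s)$ with $A''>-1$ everywhere and $A''=h^{-2}-1$ on $[-L-1,L+1]$. This is possible because $A''$ can be extended as an even function greater than $-1$ with compact support and integral zero. Take a cut-off function $\chi(r)\in[0,1]$ equal to $1$ for $r\leq\frac45$ and to $0$ near $r=1$. Define
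$$H_\delta=H+\delta^2\chi(r)\,|d\psi|^{-2}A(\psi/\delta).$$
Then $Q_\delta=Q+\chi A''\,\nu\otimes\nu+O(\delta)$ is positive definite, and $X_\delta=X+O(\delta)$.

For small $\delta$, the points in the statement satisfy $\chi=1$ and $|s|\leq L+1$, where $s=\psi/\delta$. At unit vectors, $X_\delta$ acts on functions of $(p,s)$ as $\delta^{-1}\partial_s$ plus a vector field which is smooth in $(p,s,\delta)$. So
$$D_\delta=-\delta^{-1}\frac{h'}{h}\,\Pi+O(1),\qquad
\rho_\delta=-\delta^{-2}\frac{h''}{h}+O(\delta^{-1})=-\delta^{-2}+O(\delta^{-1}),$$
where $\Pi$ is the $g_\delta$-orthogonal projection onto $\R\nu$.

The linear form $p([y_\delta,\cdot])$ is bounded, and its value on $\nu$ is bounded away from zero. So the vectors $e$ in its kernel make a $g$-angle with $\nu$ which is bounded below, independently of $\eta$ once $\delta$ is small. Up to $O(\delta)$, the tensor $g_\delta$ is obtained from $g$ by multiplying lengths in the direction $\nu$ by $h$. If $\eta$ is small enough, it follows that $g_\delta(\Pi e,e)\leq\frac14g_\delta(e,e)$ for all these $e$. Then $\beta_\delta\leq(2\delta)^{-1}$ for small $\delta$. With $\kappa=(2\delta)^{-1}$, the right side of \eqref{eq-strong} is at most $c+1+\frac{13}{24}\delta^{-2}$, which is less than $-\rho_\delta$ for small $\delta$.
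\end{proof}

\subsection{A differential inequality in one variable}
Let $\cL f=f''+bf'+af$, where $a$ and $b$ are smooth functions on $[0,T]$. A compact interval is called \emph{oscillatory} if it contains two zeros of a nonzero solution of $\cL w=0$.

\begin{lemma}\label{lem-barrier}
Suppose that $(t_1,t_2)\subset[0,T]$ contains an oscillatory interval. For each $i=1,2$, let $w_i$ be one of the functions $e^{-1/|t-t_i|}$ and $(t-t_i)^2$. Then there is a smooth function $w$ with $w>0$ and $\cL w>0$ on $(t_1,t_2)$, which is a positive multiple of $w_i$ near $t_i$.
\end{lemma}

\begin{proof}
Take $\epsilon$ so small that $\cL w_i>0$ for $0<|t-t_i|\leq2\epsilon$, and that $(t_1+2\epsilon,t_2-2\epsilon)$ contains the oscillatory interval. By Sturm comparison, the first Dirichlet eigenfunction $u>0$ on $[t_1+\epsilon,t_2-\epsilon]$ satisfies $\cL u=\lambda u$ with $\lambda>0$.

Multiply $w_i$ by a small positive constant, so that $w_i<u$ at distance $2\epsilon$ from $t_i$. At distance $\epsilon$ we have $w_i>u=0$. Use $w_i$ up to distance $\epsilon$ from $t_i$, use $\max(u,w_i)$ between distances $\epsilon$ and $2\epsilon$, and use $u$ in the middle.

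To make the result smooth, write the maximum as $\frac12(u+w_i+|u-w_i|)$, and replace $|\cdot|$ by a smooth convex function which agrees with it outside a tiny interval. Then $\cL w$ is a convex combination of $\cL u$ and $\cL w_i$, plus a non-negative term, plus an arbitrarily small error. So it remains positive.
\end{proof}

\begin{lemma}\label{lem-ode}
Let $\gamma$ be a smooth function on $[0,T]$. Suppose that $I_1,I_2,I_3\subset(0,T)$ are disjoint oscillatory intervals, listed from left to right, and that the set $\{a\leq\gamma\}$ lies in the open interval $I$ between $I_1$ and $I_3$. Then there are finitely many smooth functions $f_\nu>0$, and weights $m_\nu>0$ with sum $1$, such that
$$f_\nu-1\in C_c^\infty(0,T),\qquad \cL f_\nu>\gamma,\qquad \sum_\nu m_\nu f_\nu^{-2}=1 .$$
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of $f>0$ with $f-1\in C_c^\infty(0,T)$ and $\cL f>\gamma$ on $[0,T]$. Choose $[t_1,t_2]\subset I$ whose interior contains $I_2$ and $\{a\leq\gamma\}$. Lemma \ref{lem-barrier} gives a function $w$ which is flat at $t_1$ and $t_2$, and we extend it by zero. For large $N$ we have $f_+=1+Nw\in\mathcal A$. Note that $f_+^{-2}-1$ is non-positive and supported in $I$.

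Give $C_c^\infty(0,T)$ the $C^2$ norm. The set $\{f^{-2}-1:f\in\mathcal A\}$ is open and nonempty, and we must show that its convex hull contains $0$. If it does not, the Hahn--Banach theorem gives a continuous linear functional $\Theta$ with
\begin{equation}\label{eq-sep}
\Theta(f^{-2}-1)>0\qquad\text{for all }f\in\mathcal A .
\end{equation}
We will show that $\Theta$ is a non-negative distribution on $I$. Then $f=f_+$ contradicts \eqref{eq-sep}.

Fix $t_0\in I$. Now choose $t_1>0$ to the left of $I_1$, and $t_2<T$ to the right of $I_3$. Apply Lemma \ref{lem-barrier} on $(t_1,t_0)$ and on $(t_0,t_2)$, and rescale the two functions. We get a smooth $w\geq0$ which vanishes outside $(t_1,t_2)$, equals $(t-t_0)^2$ near $t_0$, is positive elsewhere in $(t_1,t_2)$, and satisfies $\cL w>0$ on $(t_1,t_2)$.

Let $h\geq0$ be smooth, equal to $0$ near $t_0$ and to $1$ outside a compact subset of $(t_1,t_2)$. For large $N$, the function $f_*=h+Nw$ satisfies $\cL f_*>\gamma$ on $[0,T]$. It vanishes only at $t_0$, and equals $N(t-t_0)^2$ nearby. Take a cut-off function $\chi$, supported where this last formula holds and equal to $1$ near $t_0$. For $x$ near $t_0$ and small $\epsilon>0$, the function
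$$f_{x,\epsilon}=f_*+N\chi(t)\big((t-x)^2-(t-t_0)^2+\epsilon^2\big)$$
belongs to $\mathcal A$.

Let $\chi_1$ be a cut-off function supported in $\{\chi=1\}$ and equal to $1$ near $t_0$. Put $k_\epsilon(t)=\epsilon^3(t^2+\epsilon^2)^{-2}$. Uniformly for $x$ in a small interval $I_0$ around $t_0$,
$$\epsilon^3(f_{x,\epsilon}^{-2}-1)=N^{-2}\chi_1\,k_\epsilon(\cdot-x)+O(\epsilon^3)\qquad\text{in }C^2 .$$
Apply \eqref{eq-sep}, multiply by a non-negative function $\phi(x)\in C_c^\infty(I_0)$, and integrate in $x$. This gives $\Theta\big(\chi_1\,(k_\epsilon*\phi)\big)\geq-C\epsilon^3$. Since $k_\epsilon*\phi\to\frac\pi2\phi$ in $C^2$, we obtain $\Theta(\phi)\geq0$. As $t_0\in I$ was arbitrary, a partition of unity finishes the proof.
\end{proof}

\subsection{Spreading negativity between discs}
Let $\cS$ be the union of a family of disjoint discs which is locally finite in $\bP\setminus Z$. A \emph{passage} is an orbit segment whose two endpoints are interior points of discs, and which does not otherwise meet $\cS$. Let $\cU(\cS)$ be the union of all passages with their endpoints removed. By transversality this set is open. If a compact set lies in $\cU(\cS)$, it continues to do so after a small uniform change of $X$ supported in a fixed compact subset of $\bP\setminus Z$.

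The passages form a manifold $\cY$ of dimension $n-2\geq1$. Indeed, an oriented passage is determined by its initial point and the side to which it leaves, so the oriented passages form an open subset of two copies of the interior of $\cS$. Reversal acts freely on them, because $X$ does not vanish at the midpoint of a passage, and $\cY$ is the quotient. In particular $\cY$ has no compact component. Every manifold without compact components carries a smooth function without critical points \cite{Hi1961}. Pulling such a function back, we get $\varphi$ on $\cU(\cS)$ with $X\varphi=0$ and $d\varphi\neq0$.

Suppose that numbers $\kappa_\cD>0$ and $t_\cD>0$ are given for each disc, and put
\begin{equation}\label{eq-ell}
\ell_\cD=3\pi\sqrt{2n+1}/\kappa_\cD .
\end{equation}
The \emph{collar} of $\cD$ is the image of $\cD\times\{|t|\leq t_\cD+\ell_\cD\}$ under the flow. Its \emph{inner collar} is the image of $\cD\times\{|t|\leq t_\cD\}$.

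\begin{lemma}\label{lem-spread}
Suppose that the collars are embedded, pairwise disjoint and locally finite in $\bP\setminus Z$, and that each point in the collar of $\cD$ is $\kappa_\cD$-strong. Let $C\subset\cU(\cS)$ and $K\subset\{\rho<-c\}$ be compact. Then there are metrics arbitrarily $C^1$ close to $H$ whose Ricci curvature is less than $-c$ on $K\cup C$. They agree with $H$ outside a fixed compact subset of $\cU(\cS)$ which misses the inner collars.
\end{lemma}

\begin{proof}
Choose a smooth function $R_0>\max(\rho,-c-1)$ on $\bP$ with $R_0<-c$ on $K$. Choose a cut-off function $\chi$ with compact support in $\cU(\cS)$ and equal to $1$ on $C$. Put
$$R=(1-\chi)R_0-(c+1)\chi .$$
Then $R\geq-c-1$ everywhere, and $R<-c$ on $K\cup C$. Also $R>\rho$ on the collars and outside $\supp\chi$. We will make the Ricci curvature less than $R$.

With $\varphi$ as above and $b,\alpha$ from \eqref{eq-coeff}, consider on each passage the operator
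$$\cL f=f''+bf'+af,\qquad a=R-\rho+2\alpha .$$
Call a function $f>0$ on a passage \emph{admissible} if $f=1$ near the inner collars and $\cL f>2\alpha$. The admissible functions form a convex set. Since $f(f^2-1)\geq2(f-1)$ for $f>0$, each of them satisfies
\begin{equation}\label{eq-goal}
\rho-\frac{f''+bf'}f-\alpha(f^2-1)<R .
\end{equation}

\smallskip\noindent
{\bf Step 1: one passage.}
On the collar of $\cD$, \eqref{eq-strong} gives $a>(1+\frac1{2n})\frac{b^2}4+\kappa_\cD^2$. If $\cL w=0$ and $z=w'/w$, then
$$-z'=z^2+bz+a>\frac{z^2}{2n+1}+\kappa_\cD^2 .$$
So every orbit interval of length $\ell_\cD/3$ in the collar is oscillatory.

Remove the two inner collars from a passage. What remains begins and ends with intervals of lengths $\ell_\cD$ and $\ell_{\cD'}$ lying in the collars, where $\cD$ and $\cD'$ are the discs at its ends. We can place $I_1$ and $I_2$ inside the first of these, and $I_3$ inside the last. The set $\{a\leq2\alpha\}=\{R\leq\rho\}$ misses the collars, so Lemma \ref{lem-ode} applies with $\gamma=2\alpha$. It gives admissible functions $f_\nu$ and weights $m_\nu$ with $\sum m_\nu f_\nu^{-2}=1$.

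Regard the $f_\nu$ as functions of the time from one end, extended by $1$. They are then admissible on all nearby passages too, and the identity $\sum m_\nu f_\nu^{-2}=1$ is unchanged.

\smallskip\noindent
{\bf Step 2: all passages.}
The passages meeting $\supp\chi$ form a compact subset of $\cY$. Cover it by finitely many relatively compact neighborhoods from Step 1. On the other passages the constant $1$ is admissible. Multiply the weights by a partition of unity for this cover of $\cY$. We obtain a finite list of functions $f_\nu$ and smooth weights $m_\nu:\cY\to[0,1]$, such that $f_\nu$ is admissible over $\supp m_\nu$ and
$$\sum m_\nu=1,\qquad\sum m_\nu f_\nu^{-2}=1 .$$
There is a compact set $K'\subset\cU(\cS)$, missing the inner collars, outside which every $f_\nu$ with nonzero weight equals $1$.

For $x\in\cY$, divide $\R/\mathbb{Z}$ into consecutive arcs of lengths $m_\nu(x)$. Let $\lambda_\nu(x,\cdot)$ be the convolution of the indicator function of the $\nu$th arc with a non-negative mollifier of width $\epsilon$. The functions $\lambda_\nu$ are smooth, have sum $1$, and vanish where $m_\nu$ does. So $\hat f=\sum\lambda_\nu f_\nu$ is admissible for each $x$ and $\theta$. On $K'$, the difference $\cL\hat f-2\alpha$ has a positive lower bound independent of $\epsilon$.

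Outside a set of $\theta$ of measure $O(\epsilon)$, the function $\hat f$ equals $f_\nu$ on the $\nu$th arc. Hence $m=\int_0^1\hat f^{-2}d\theta$ equals $1$ outside $K'$, and $m-1$, $m'$ and $m''$ are $O(\epsilon)$. For small $\epsilon$, the function $f=m^{1/2}\hat f$ is therefore still admissible, and $\int_0^1f^{-2}d\theta=1$.

Apply Lemma \ref{lem-across} to $f$. The inequality \eqref{eq-goal} is uniformly strict on $K'\times\R/\mathbb{Z}$, so $\rho_\delta<R$ on $K'$ for small $\delta$. Outside $K'$ we have $\rho_\delta=\rho<R$.
\end{proof}

\subsection{A uniform system of discs}

\begin{lemma}\label{lem-discs}
There are constants $0<\tau_0<\tau_1$, depending only on $n$ and $\Lambda$, with the following property. If $X$ has $C^1$ norm at most $\Lambda$ on $\bP$, then there is a locally finite family of disjoint discs in $\bP\setminus Z$, with union $\cS$, such that
\begin{enumerate}
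\item the flow is injective on $\cS\times[-\tau_0,\tau_0]$;
\item every orbit segment of duration $\tau_1$ in $\bP\setminus Z$ meets $\cS\cap\{r<\frac12\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\epsilon>0$ be small. All estimates in this proof depend only on $n$ and $\Lambda$. Choose a maximal family of points $p_j\in\bP\setminus Z$ with
$$\operatorname{dist}(p_i,p_j)\geq(d_i+d_j)/20\quad(i\neq j),\qquad d_j=\epsilon|X(p_j)| .$$
The function $\epsilon|X|$ is $O(\epsilon)$-Lipschitz. So the family is locally finite in $\bP\setminus Z$, and the balls $B(p_j,d_j/8)$ cover this set. Call $i$ and $j$ neighbors if $B(p_i,10d_i)$ meets $B(p_j,10d_j)$. Then $d_i/d_j=1+O(\epsilon)$, and each index has at most $N=N(n)$ neighbors.

Take normal coordinates at $p_j$, with length measured in units of $d_j$ and time in units of $\epsilon$. On the ball of radius $100$ we then have $X=\nu_j+O(\epsilon)$ for a constant unit vector $\nu_j$. For neighbors, the change of coordinates is within $O(\epsilon)$ of a Euclidean isometry which takes the direction $\nu_i$ to $\pm\nu_j$. Let
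$$\cD_j=\{v+s_j\nu_j:v\perp\nu_j,\ |v|\leq1\},\qquad r=|v|,$$
where the numbers $s_j\in[0,1]$ are chosen inductively as follows. On the disc of each neighbor $i<j$, the $\nu_j$-coordinate is within $O(\epsilon)$ of a constant. Choose $s_j$ at distance at least $1/(4N)$ from all these constants.

For small $\epsilon$, an orbit needs time more than $\epsilon/(5N)$ to go from a disc to another disc or back to the same one. Also each point of $B(p_j,d_j/8)$ reaches $\cD_j\cap\{r<\frac12\}$ in time $|t|\leq2\epsilon$. So we can take $\tau_0=\epsilon/(10N)$ and $\tau_1=5\epsilon$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
Take $F_0$ and $\Lambda$ from Lemma \ref{lem-start}, and then $\tau_0$ and $\tau_1$ from Lemma \ref{lem-discs}. Put
$$k=\lfloor4\tau_1/\tau_0\rfloor+2,\qquad\kappa=3\pi\sqrt{2n+1}\,(k+1)/\tau_0 .$$
Lemma \ref{lem-start} gives a metric $H$, whose norm is as close to $F_0$ as we wish, and an open neighborhood $\mathcal N$ of $Z$ consisting of $\kappa$-strong points. Let $\cS$ be the system of discs given by Lemma \ref{lem-discs} for this metric. We will change $H$ in $k+1$ stages. Each change is supported in a compact subset of $\bP\setminus Z$ and is arbitrarily small in $C^1$. So $Z$ does not change, and the discs stay transverse.

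\smallskip\noindent
{\bf Step 1: strong collars.}
Write $\widehat\cD=\bigcup_{|t|\leq\tau_0}\Psi_t(\cD)$. These sets are pairwise disjoint and locally finite in $\bP\setminus Z$. If $\widehat\cD\subset\mathcal N$, put $\kappa_\cD=\kappa$. Only finitely many other discs remain, since $\bP\setminus\mathcal N$ is a compact subset of $\bP\setminus Z$. Apply Lemma \ref{lem-along} to each of them, with
$$L=6\pi\sqrt{2n+1}\,(k+1)$$
and a small $\delta$, and put $\kappa_\cD=(2\delta)^{-1}$. Call the resulting metric $H_0$, with Euler field $X_0$ and Ricci curvature $\rho_0$.

By \eqref{eq-ell}, $(k+1)\ell_\cD$ equals $\tau_0$ for discs of the first kind and $L\delta$ for those of the second. So for every disc, the flow of $X_0$ embeds
$$\big(\cD\cap\{r\leq\tfrac34\}\big)\times\{|t|\leq(k+1)\ell_\cD\}$$
in $\widehat\cD$, and the image consists of $\kappa_\cD$-strong points.

\smallskip\noindent
{\bf Step 2: covering the remaining set.}
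Put $K_0=\{\rho_0\leq-c-1\}$ and $C=\{\rho_0\geq-c-1\}$. The set $C$ misses the images just described. It lies in the union of $\bP\setminus\mathcal N$ and the sets $\widehat\cD$ of the second kind, which is a compact subset of $\bP\setminus Z$ independent of $\delta$. Since $X_0\to X$ uniformly as $\delta\to0$, Lemma \ref{lem-discs} and transversality give the following for small $\delta$ and all $p\in C$:
\begin{itemize}
\item the $X_0$-orbit of $p$ meets $\cS\cap\{r<\frac35\}$ during each of the time intervals $(-2\tau_1,0)$ and $(0,2\tau_1)$;
\item its visits to $\cS\cap\{r\leq\frac34\}$ during $[-2\tau_1,2\tau_1]$ are more than $\tau_0$ apart, so there are at most $k-1$ of them.
\end{itemize}

Fix radii $\frac34=r_1>r_2>\dots>r_k>\frac35$, and put $\cS_i=\cS\cap\{r\leq r_i\}$. For each $p\in C$ there is an index $i$ such that none of these visits occurs at radius $r_i$. Then $p\in\cU(\cS_i)$. These sets are open, so we can write
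$$C=C_1\cup\dots\cup C_k,\qquad C_i\subset\cU(\cS_i)\text{ compact}.$$
The inclusions persist under the later changes of the metric, if those are small enough in $C^1$.

\smallskip\noindent
{\bf Step 3: induction.}
For $1\leq i\leq k$, let $\Gamma_i$ be the union over all discs of the images of
$$(\cD\cap\cS_i)\times\{|t|\leq(k-i+2)\ell_\cD\}$$
under the flow of $X_0$. Then $\Gamma_1\supset\dots\supset\Gamma_k$. Suppose that $H_{i-1}$ is close to $H_0$ in $C^1$, agrees with $H_0$ near $\Gamma_i$, and has Ricci curvature less than $-c$ on $K_{i-1}=K_0\cup C_1\cup\dots\cup C_{i-1}$. This holds for $i=1$.

Apply Lemma \ref{lem-spread} to $H_{i-1}$, with the discs of $\cS_i$, the numbers $t_\cD=(k-i+1)\ell_\cD$, and the compact sets $C_i$ and $K_{i-1}$. The collars make up $\Gamma_i$, so its hypotheses hold by Step 1. The inner collars contain $\Gamma_{i+1}$ when $i<k$. We obtain a metric $H_i$ which satisfies the inductive assumption for $i+1$.

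After $k$ steps the Ricci curvature is less than $-c$ on $K_0\cup C=\bP$. The metric $H_k$ is reversible, and its norm is as close to $F_0$ as we wish.
\end{proof}

\section{Proof of Theorem \ref{main-1}}

\begin{proof}[Proof of Theorem \ref{main-1}]
The vectors with bounded adjoint orbit form an $\Ad(G)$-invariant subspace, hence an ideal. On this ideal $\Ad(G)$ is a bounded group of linear maps, so it preserves an inner product. Conversely, since $G$ is connected, it acts orthogonally on any ideal on which $\ad(\fg)$ is skew-symmetric. This proves (3)$\Leftrightarrow$(4).

Suppose that (4) fails, and let $F$ be any Minkowski norm. Take an ideal with an $\Ad(G)$-invariant inner product, and let $y$ maximize $F$ on its unit sphere. Then $y$ maximizes $F$ on $\Ad(G)y$, so $\Ric(y)\geq0$ by Lemma \ref{lem-bochner}. This proves (1)$\Rightarrow$(4).

Suppose that (4) holds. If $\fg$ is real hyperbolic, then $G$ has a left invariant Riemannian metric of constant negative curvature. Otherwise Theorem \ref{main-2} applies. This proves (4)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is trivial.
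\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
An ideal of a semisimple Lie algebra has an invariant inner product exactly when it is a sum of compact simple ideals, which gives (1). In a completely solvable Lie algebra each $\ad(u)$ has real eigenvalues, so it vanishes on any ideal on which it is skew-symmetric. This gives (2). Claim (3) follows from condition (3) of Theorem \ref{main-1}.

A Lie algebra of dimension three is $\mathfrak{su}(2)$, $\mathfrak{sl}(2,\R)$ or of the form $\R\ltimes_A\R^2$. The first two are covered by (1). In the last case, a vector of $\R^2$ has a bounded orbit exactly when it is bounded under $e^{tA}$, $t\in\R$. A nonzero such vector exists exactly when $A$ has an eigenvalue on the imaginary axis. If there is no such eigenvalue, then $A$ is invertible, and the orbit of each $y\notin\R^2$ contains $y+\R^2$. This gives (4).
\end{proof}

\end{document}
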